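# The index of bisingular and multisingular operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the index problem for Rodino's bisingular pseudodifferential operators, for arbitrary vector bundles and any number of factors. The index of an elliptic operator on $M_1\times\dots\times M_r$ is a sum of integrals over the cosphere bundles $S^*M_j$. Each integrand is the Todd form times an eta form of the $j$-th operator-valued principal symbol. On $\mathbb R^n$ we prove a Fedosov–Hörmander formula for every Fredholm operator in the norm closure of $\mathrm{Op}\,S^0_{0,0}$. It covers multisingular Shubin operators, Toeplitz operators on orthants, and band-dominated operators on $\mathbb Z^n$.

## 1. Introduction

Let $M_1,\dots,M_r$ be closed Riemannian manifolds of positive dimension. Put $M=M_1\times\dots\times M_r$ and $X_j=S^*M_j$. The *multisingular operators* of order zero are the matrices over
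$$\mathcal A=\Psi^0_{\rm cl}(M_1)\,\hat\otimes_\pi\cdots\hat\otimes_\pi\,\Psi^0_{\rm cl}(M_r).$$
For $r=2$ these are the classical bisingular operators of Rodino [Ro]. Such an operator $A$ has $r$ principal symbols. The symbol $\sigma_jA$ is a smooth function on $X_j$ whose values are multisingular operators on the other factors. The operator is *elliptic* if all these values are invertible on $L^2$.

For $r=2$, Borsero and Seiler [BS] proved that ellipticity is equivalent to the Fredholm property. They also constructed order reductions, so that it suffices to consider order zero. The remaining problem, which goes back to [Ro], is to compute the index from the principal symbols.

### Previous results

* **Closed manifolds.** Nicola and Rodino [NR] expressed the index through regularized traces of the operator and a parametrix. Bohlen [Bo] proved a topological index theorem for operators that are equivalent in relative K-theory to an external product, under a product assumption on the bundles. There are K-theoretic obstructions to reducing the general case to classical operators [MR, Bo]. Deundyak [De] studied the homotopy classification and index of multidimensional bisingular integral operators.
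* **Two one-dimensional factors.** Index formulas for quarter-plane Toeplitz operators are due to Coburn–Douglas–Singer, Duduchava and Park; see the account in [Ha]. Hayashi [Ha] used Wiener–Hopf factorization to extend a rational symbol from $\mathbb T^2$ to $S^3$, and identified the index with the winding number of the extension.
* **Operators without principal symbols.** Rabinovich, Roch and Roe [RRR] computed the index of a band-dominated operator on $\mathbb Z$ from its limit operators. In higher dimensions there are formulas for slowly oscillating coefficients, and a K-theoretic approach through the stable Higson corona [Wi].

I have not been able to consult [De] or the thesis in [Wi] directly. To my knowledge, no cohomological formula was known for a general elliptic bisingular operator on closed manifolds.

### New results

Let $\mathrm{Td}(M_j)$ be the Todd form of $TM_j\otimes\mathbb C$, pulled back to $X_j$. In §4 we associate with $\sigma_jA$ an odd form $\hat\eta(\sigma_jA)$ on $X_j$, given by an absolutely convergent heat-kernel integral. Once the bundles are fixed, its value at a point depends only on the 1-jet of $\sigma_jA$ at that point. The construction uses auxiliary data on the factors $M_i$, $i\ne j$, including a scale parameter $\varepsilon_i>0$.

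**Theorem A.** *Let $E,F$ be vector bundles over $M$, and let $A:L^2(M,E)\to L^2(M,F)$ be an elliptic multisingular operator. For all sufficiently small $\varepsilon_1,\dots,\varepsilon_r$,*
$$\boxed{\ \operatorname{ind}A=\sum_{j=1}^r\int_{S^*M_j}\mathrm{Td}(M_j)\wedge\hat\eta(\sigma_jA).\ }\tag{1}$$
*More generally, let $A$ be an elliptic operator between the ranges of two multisingular orthogonal projections $P_0,P_1$, as in [BS, §4]. Then (1) holds with the additional term $\mu(P_0)-\mu(P_1)$, where $\mu$ is the regularized rank defined in (8).*

For $r=1$, (1) is the Atiyah–Singer formula, which we use in the proof. For $r=2$ each of the two terms is canonical.

**Corollary B.** *Let $r=2$. Fix the metrics and the embeddings of $E,F$ in a trivial bundle. For small $\varepsilon_i$, each integral in (1) is independent of the auxiliary data. Thus*
$$\operatorname{ind}A=\rho_1(\sigma_1A)+\rho_2(\sigma_2A).$$
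*Modulo $\mathbb Z$, each $\rho_j$ depends only on the matrix-valued joint symbol $\sigma_1\sigma_2A$.*

The form $\hat\eta(\sigma_jA)$ is nonlocal in the other factors, and this cannot be avoided. Let $B$ be an elliptic system on $M_1$ and $Q$ a smoothing projection of rank one on $M_2$. Then $1+(B-1)\otimes Q$ has index $\operatorname{ind}B$, although both of its symbols equal $1$ modulo smoothing operators.

On $\mathbb R^n$ the formula can be made finite-dimensional, and no product structure is needed. **Theorem C** in §6 expresses the index of any Fredholm operator in the closure of $\mathrm{Op}\,S^0_{0,0}$ as the winding number at infinity of an explicit matrix function.

We borrow several ideas. Superconnections are due to Quillen [Qu] and eta forms to Bismut and Cheeger [BC]. Coupling an invertible operator to a Dirac operator that almost commutes with it is the idea of the spectral localizer of Loring and Schulz-Baldes [LS]; see [JM] for localizers in phase space. Our main construction is a family of localizers over a product of half-spaces, whose restriction to the $j$-th boundary face factors exactly through $\sigma_j$.

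## 2. Conventions

**Symbols.** For $J\subset\{1,\dots,r\}$, let $\mathcal A_J$ be the tensor product of the factors indexed by $J$, acting on $M_J=\prod_{j\in J}M_j$. Put $\mathcal A_\emptyset=\mathbb C$. For $I\subset J$, write $\sigma_I$ for the composite of the $\sigma_i$, $i\in I$.

The norm closure $\overline{\mathcal A}_j$ is an extension of $C(X_j)$ by the compact operators, hence is of type I. Each $\sigma_I$ extends to a $*$-homomorphism on $\overline{\mathcal A}_J=\bigotimes\overline{\mathcal A}_j$. In particular, $h^2\ge g^2$ implies $(\sigma_Ih)^2\ge g^2$. The intersection of the ideals $\ker\sigma_j\subset\overline{\mathcal A}$ equals their product, which consists of compact operators. Hence elliptic operators are Fredholm.

**The path of an operator.** Write $A=P_1AP_0$, where $P_0,P_1\in M_k(\mathcal A)$ are orthogonal projections. After doubling $k$ we may assume $P_0P_1=0$. Ellipticity means that each $\sigma_jA$ is pointwise invertible between the ranges of $\sigma_jP_0$ and $\sigma_jP_1$. Vector bundles correspond to the case in which $P_0,P_1$ are multiplication operators. Put
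$$h^A_s=s(P_0-P_1)+(1-s^2)(A+A^*)+(1-P_0-P_1),\qquad -1\le s\le1.\tag{2}$$
On the range of $P_0+P_1$, its square is $s^2+(1-s^2)^2(A+A^*)^2$. So all symbols of $h_s^A$ are invertible when $A$ is elliptic. The endpoints are $h^A_{-1}=1-2P_0$ and $h^A_1=1-2P_1$.

**Chern forms.** For a family $L$ of odd self-adjoint operators on a graded space and a connection $\nabla$, let $\mathrm{Ch}(L)$ be $\operatorname{Str}e^{-(\nabla+L)^2}$, with the part of degree $2m$ divided by $(2\pi i)^m$. This form is even, closed, natural, additive, and multiplicative under graded tensor products [Qu]. The connection is trivial unless otherwise stated.

Let $c_l$ be odd self-adjoint Clifford generators on the spinor space of $\mathbb R^{2n}$. We orient $\mathbb R^{2n}$ so that
$$\mathrm{Ch}\Big(\sum y_lc_l\Big)=\pi^{-n}e^{-|y|^2}d\mathrm{vol}.\tag{3}$$

In fibre integrals the fibre is written last. With this convention, $d\int_Z\alpha=\int_{\partial Z}\alpha$ for a closed even form $\alpha$ and an even-dimensional fibre $Z$.

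**The Atiyah–Singer formula.** Let $B$ be an elliptic operator of order zero between bundles over one factor $M_j$. Let $E_\pm$ be the positive and negative spectral bundles of $b=\sigma(h^B)$ over $[-1,1]\times X_j$, with their projected connections $\nabla^\pm$. Then $E_+$ is stably the clutching bundle of $\sigma(B)$, and the index theorem [AS] reads
$$\operatorname{ind}B=\int_{[-1,1]\times X_j}\mathrm{Td}(M_j)\wedge\mathrm{Ch}(E_+).\tag{4}$$
Here $X_j$ is oriented as the boundary of the disc bundle, with the dimension-dependent sign that makes (4) hold. Note that $\mathrm{Ch}(E_+)+\mathrm{Ch}(E_-)=k$.

The linear homotopy from $(b,d)$ to $(\operatorname{sgn}b,\nabla^+\oplus\nabla^-)$ will be called the *flattening*. Its restriction to $s=\pm1$ is pulled back from $M_j$, and is constant if $P_0,P_1$ are constant matrices.

The fibres of $X_j\to M_j$ are spheres of positive dimension or pairs of oppositely oriented points. Therefore:

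**(V)** *The integral over $X_j$ of a form pulled back from $Y\times M_j$ to $Y\times X_j$ is zero.*

## 3. Localization on one factor

In this section $M$ is a single factor and $X=S^*M$.

Choose an embedding $\iota=(\iota_1,\dots,\iota_{2n-1}):X\to\mathbb R^{2n-1}$ and self-adjoint operators $U_l\in\Psi^0_{\rm cl}(M)$ with symbols $\iota_l$. Put $U_0=1$ and
$$\Phi_l=\Delta^{1/4}U_l\Delta^{1/4},\qquad 0\le l\le 2n-1,$$
where $\Delta\ge0$ is the Laplacian. These operators are symmetric, have order one, and annihilate the constants.

Let $Z=\{(z_0,z')\in\mathbb R\times\mathbb R^{2n-1}:z_0\le1\}$. Identify $X$ with $\{1\}\times\iota(X)\subset\partial Z$, and let $K=[0,1]\cdot X$ be the cone over it. Choose a tubular neighbourhood $p:N\to X$ in $\partial Z$. Extend $p$ to $\hat N=(0,1]\cdot N$ so that it is constant on rays. Choose two functions with values in $[0,1]$:

* $\psi\in C_c^\infty(\hat N)$, equal to $1$ near $X$. Put $\chi=1-\psi$.
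* $v\in C_c^\infty(Z)$, equal to $1$ near $K$, and such that $\psi=1$ near $\operatorname{supp}v\cap\partial Z$.

For $\varepsilon>0$, $z\in Z$ and $a\in\Psi^0_{\rm cl}(M)$, define
$$D_z=\sum_lc_l\,(\varepsilon\Phi_l-z_l/\varepsilon),\qquad \theta_z(a)=\chi(z)\,a+\psi(z)\,\sigma(a)(p(z)).$$
The operator $D_z$ acts on $L^2(M)\otimes S$, where $S$ is the spinor space of $\mathbb R^{2n}$. It is odd, elliptic and self-adjoint.

**Lemma 1.** *There is a continuous seminorm $|\cdot|$ on $\Psi^0_{\rm cl}(M)$ such that, for small $\varepsilon$:*

1. *$\|[D_z,a]\|\le\varepsilon|a|$ for all $z$;*
2. *$\|(a-\sigma(a)(p(z)))u\|^2\le\varepsilon^2|a|^2(\|D_zu\|^2+\|u\|^2)$ for $z\in\operatorname{supp}\psi$;*
3. *$D_z^2\ge1$ whenever $0<v(z)<1$.*

*Proof.* Part 1 holds because $[\Phi_l,a]$ has order zero.

For the other parts, $z$ ranges over a compact set. Put $R_l=\varepsilon^2\Phi_l-z_l$ and $q(u)^2=\sum\|R_lu\|^2$. Then
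$$\varepsilon^2D_z^2=\sum_lR_l^2+\varepsilon^4\sum_{l<m}c_lc_m[\Phi_l,\Phi_m].$$
The commutators have order one and $\Phi_0$ is elliptic, so $\|[\Phi_l,\Phi_m]u\|\le C\varepsilon^{-2}(q(u)+\|u\|)$. Hence
$$q(u)^2\le\varepsilon^2\|D_zu\|^2+C\varepsilon^2(q(u)+\|u\|)\|u\|.$$

Write $T\approx0$ if $\|Tu\|\le C\varepsilon(\|D_zu\|+\|u\|)$. This property is preserved by sums and by left multiplication by bounded operators. The last inequality gives $R_l\approx0$. For $G$ of order $-1$, it follows that
$$z_0G=\varepsilon^2G\Phi_0-GR_0\approx0.$$
Since $\Phi_l-U_l\Phi_0$ has order zero, we also have
$$z_0U_l-z_l=R_l-U_lR_0-\varepsilon^2(\Phi_l-U_l\Phi_0)\approx0.$$

Suppose $z_0\ge\delta>0$ and put $y=z'/z_0$. Let $f\in C^\infty(\mathbb R^{2n-1})$ satisfy $f\circ\iota=\sigma(a)$. Write $f(x)-f(y)=\sum f_l(x,y)(x_l-y_l)$ with smooth $f_l$. Quantizing gives
$$a-f(y)=\sum_l\mathrm{Op}(f_l(\iota,y))(U_l-y_l)+G\approx0,\tag{5}$$
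where $G$ has order $-1$. The constant in (5) is controlled by $\delta$ and by seminorms of $a$ and $f$. Taking for $f$ a fixed cutoff times $\sigma(a)\circ p$ proves part 2.

For part 3 we show that $1\approx0$, uniformly near any $z\notin K$.

* If $z_0>0$, use (5) with $a=0$ and a function $f$ that vanishes on $\iota(X)$ and equals $1$ near $y$.
* If $z_0<0$, use $R_0\ge|z_0|$.
* If $z_0=0$, some $z_l$ is nonzero, and $z_0U_l-z_l$ is uniformly invertible nearby.

The closure of $\{0<v<1\}$ is compact and disjoint from $K$. So $\|u\|\le C\varepsilon(\|D_zu\|+\|u\|)$ on this set, which proves part 3. ∎

## 4. Eta forms

Make the choices of §3 on each factor, and put $\varepsilon=\max\varepsilon_j$. Let $Y$ be a compact manifold with corners. Let $h\in C^\infty(Y,M_k(\mathcal A_J))$ be self-adjoint, with $h^2\ge g^2>0$. We allow any connection $\nabla$ on $Y\times\mathbb C^k$.

Let $Z_0=\{(t,\lambda):t\ge0\}\subset\mathbb R^2$, with Clifford generators $\gamma_1,\gamma_2$ on a spinor space $S_0$. Put $Z_J=Z_0\times\prod_{j\in J}Z_j$. For $z=(z^j)_{j\in J}$, write
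$$h_z=\Big(\bigotimes_{j\in J}\theta_{z^j}\Big)(h),\qquad D_j=D_{z^j},\qquad \kappa_j=\frac{1+t\chi_j(z^j)}{v_j(z^j)}.$$
On the set where all $v_j>0$, define
$$L=t\gamma_1h_z+\lambda\gamma_2+\sum_{j\in J}\kappa_jD_j.\tag{6}$$
It acts on $L^2(M_J,\mathbb C^k)$ tensored with the graded product of $S_0$ and the $S_j$. It is odd and self-adjoint, with domain the Sobolev space $H^1$. Put $w=1+t+|\lambda|+\sum1/v_j$.

**Lemma 2.** *For small $\varepsilon$, depending only on $g$, a seminorm of $h$ and the choices of §3,*
$$L^2\ge\lambda^2+\tfrac14g^2t^2+\tfrac14\sum_j\kappa_j^2D_j^2-1\ \ge\ cw^2-C.\tag{7}$$
*The form $\mathrm{Ch}(L)$ extends by zero to a smooth closed form on $Y\times Z_J$. It has compact support in $z$ and decreases rapidly in $(t,\lambda)$, with all derivatives.*

*Proof.* We have
$$L^2=\lambda^2+t^2h_z^2+\sum_j\kappa_j^2D_j^2+t\sum_j\kappa_j\gamma_1[h_z,D_j].$$
The constants in Lemma 1 are continuous seminorms, so its estimates pass from elementary tensors to the projective tensor product. In particular, $\|[h_z,D_j]\|\le C\varepsilon\chi_j$.

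Since $t\chi_j\le\kappa_j$, the $j$-th commutator term has norm at most $C\varepsilon\kappa_j^2$. If $v_j<1$, this is at most $\frac12\kappa_j^2D_j^2$ by Lemma 1(3). If $v_j=1$, it is at most $C\varepsilon(1+t)^2$.

Next let $I=\{j:\chi_j\le\frac12\}$. For $j\in I$ we have
$$\theta_{z^j}(a)-\sigma(a)(p(z^j))=\chi_j\,\big(a-\sigma(a)(p(z^j))\big).$$
For $j\notin I$ we have $\psi_j\le\chi_j$ and
$$\theta_{z^j}(a)-a=-\psi_j\,\big(a-\sigma(a)(p(z^j))\big).$$
Let $h_I$ be the value of $\sigma_Ih$ at $(p(z^j))_{j\in I}$. Changing one factor at a time and applying Lemma 1(2) gives
$$\|(h_z-h_I)u\|\le C\varepsilon\sum_j\chi_j(\|D_ju\|+\|u\|).$$
Since $h_I^2\ge g^2$, it follows that
$$t^2\|h_zu\|^2\ge\tfrac12g^2t^2\|u\|^2-C\varepsilon^2\Big(\sum_j\kappa_j^2\|D_ju\|^2+t^2\|u\|^2\Big).$$
Together these estimates prove the first inequality in (7). The second follows from
$$\kappa_j^2D_j^2\ge v_j^{-2}D_j^2\ge D_j^2+v_j^{-2}-1,$$
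which is again a consequence of Lemma 1(3).

Now fix the $\varepsilon_j$. The same inequalities and the ellipticity of the $D_j$ show that $(1+L^2)^{-1/2}:L^2\to H^1$ is uniformly bounded. Each derivative of $L$ with respect to the parameters is bounded by a power of $w$, as a map $H^1\to L^2$ and as a map $L^2\to H^{-1}$.

The curvature $\mathcal F=(\nabla+L)^2$ equals $L^2$ plus terms of positive form degree, so its resolvent is a finite Neumann series. Let $\zeta$ lie on the clockwise contour at distance $1$ from $[cw^2-C,\infty)$. Then $(\mathcal F-\zeta)^{-1}:H^{-1}\to H^1$ and each of its derivatives are bounded by a power of $w+|\zeta|$. The inclusion $H^1\to H^{-1}$ lies in a Schatten class. Taking $m$ large in
$$e^{-\mathcal F}=\frac{m!}{2\pi i}\int e^{-\zeta}(\mathcal F-\zeta)^{-m-1}d\zeta$$
shows that $e^{-\mathcal F}$ is smooth as a trace-class map $H^{-1}\to H^1$. Each derivative has trace norm $O(w^\nu e^{-cw^2})$ for some $\nu$. This proves the extension and decay statements. It also justifies the usual identity $d\operatorname{Str}e^{-\mathcal F}=\operatorname{Str}[\nabla+L,e^{-\mathcal F}]=0$. ∎

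The same argument applies to the family $D_j/v_j$ alone. Its Chern form on $\partial Z_j$ has compact support in $N_j$. So
$$T_j=-p_*\big(\mathrm{Ch}(D_j/v_j)|_{\partial Z_j}\big)$$
is a closed even form on $X_j$.

Let $\beta_j$ be an odd form on $X_j$. It is arbitrary for now and will be fixed in §5.2. Put
$$\Theta_j=1+d(\psi_j\,p^*\beta_j),\qquad T_j^\beta=T_j\wedge(1+d\beta_j).$$

**Definition.** The *eta form* of $h$ is the even form on $Y$ given by
$$\eta(h)=\int_{Z_J}\Big(\bigwedge_{j\in J}\Theta_j\Big)\wedge\mathrm{Ch}(L).$$
If $A$ is elliptic, then $\sigma_jh^A$ is an invertible family over $[-1,1]\times X_j$. For such $A$, and for an orthogonal projection $P\in M_k(\mathcal A)$, set
$$\hat\eta(\sigma_jA)=\int_{-1}^1\big(\partial_s\lrcorner\,\eta(\sigma_jh^A)\big)\,ds,\qquad \mu(P)=\eta(1_k)-\eta(1_k-2P).\tag{8}$$

The form $\eta$ is natural in $Y$ and additive under direct sums. Tensoring with a bundle with connection on $Y$ multiplies it by the Chern form of that bundle. For $J=\emptyset$, (3) gives $\eta(\pm1)=\pm\frac12$. With the trivial connection, the value of $\eta(h)$ at a point depends only on $h$ and $dh$ at that point.

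**Lemma 3.** *We have*
$$d\eta(h)=-\sum_{j\in J}\int_{X_j}T_j^\beta\wedge\eta(\sigma_jh).$$

*Proof.* Apply Stokes' theorem on $Z_J$. On the face $t=0$, the Chern form has the factor $\mathrm{Ch}(\lambda\gamma_2)$, which is zero.

On the face $z^j\in\partial Z_j$ we have $\chi_j=0$ wherever $v_j>0$. There
$$L=(D_j/v_j)\,\hat\otimes\,1+1\,\hat\otimes\,p^*L',$$
where $L'$ is the family (6) for $\sigma_jh$ over $Y\times X_j$. Also $\Theta_j=p^*(1+d\beta_j)$ there. Multiplicativity and integration along the fibres of $p$ give the $j$-th term. ∎

## 5. Proof of Theorem A

Each step below involves only finitely many compact families, which are chosen independently of the auxiliary data. We take $\varepsilon$ small enough for all of them. This condition does not depend on the $\beta_j$.

### 5.1. The formula with the forms $T_j^\beta$

Let $(h_s)_{s\in[-1,1]}$ be a smooth self-adjoint path in $M_k(\mathcal A)$, with invertible symbols and invertible endpoints. Define
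$$\mathcal I(h)=\eta(h_1)-\eta(h_{-1})+\sum_j\int_{[-1,1]\times X_j}T_j^\beta\wedge\eta(\sigma_jh).$$
This number is additive under direct sums and depends only on the symbols and the endpoints. By Lemma 3, it vanishes if every $h_s$ is invertible.

**Lemma 4.** *Let $Q$ be the projection onto the constant functions on $M$, and put $\ell^\pm_s=1-Q\pm sQ$. Then $\mathcal I(\ell^\pm)=\pm1$.*

*Proof.* The symbols do not depend on $s$, so $\mathcal I(\ell^\pm)=\pm(\eta(1)-\eta(1-2Q))$.

The projection $Q$ commutes with every $D_j$, and $Q_z=\chi_1\cdots\chi_rQ$. Thus the families (6) for $\ell^+_1=1$ and $\ell^+_{-1}=1-2Q$ agree on $\ker Q$. On the range of $Q$ they are Clifford multiplication by the vectors
$$f_s(t,\lambda,z)=\Big(t\big(1-(1-s)\chi_1\cdots\chi_r\big),\ \lambda,\ (-\kappa_jz^j/\varepsilon_j)_j\Big),\qquad s=\pm1.$$

By (7), both maps are proper on $\mathcal O=Z_0\times\prod\{v_j>0\}$. They agree on $\partial\mathcal O$, because there either $t=0$ or some $\chi_j=0$. They therefore define a proper map from the oriented double of $\mathcal O$ to a Euclidean space of the same dimension.

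The form (3) has top degree and integral $1$. So the factors $\Theta_j$ have no effect, and $\eta(1)-\eta(1-2Q)$ is the degree of this map. Since $\chi_j(0)=1$, a preimage of $(1,0,\dots,0)$ must have $z=0$, $\lambda=0$ and $ts=1$. There is exactly one such point, and it has $s=1$. The Jacobian there is positive because each $Z_j$ is even-dimensional. The degree is $1$. ∎

**Proposition 5.** *For every elliptic $A$, we have $\operatorname{ind}A=\mathcal I(h^A)$. That is,*
$$\operatorname{ind}A=\mu(P_0)-\mu(P_1)+\sum_j\int_{X_j}T_j^\beta\wedge\hat\eta(\sigma_jA).\tag{9}$$

*Proof.* Let $m=\operatorname{ind}A$. Let $\tilde h$ be the direct sum of $h^A$ and $|m|$ copies of $\ell^-$ if $m\ge0$, or of $\ell^+$ if $m<0$. By Lemma 4, $\mathcal I(\tilde h)=\mathcal I(h^A)-m$.

Let $V$ be the sum of $\ker A\subset\operatorname{ran}P_0$, of $\ker A^*\subset\operatorname{ran}P_1$, and of the $|m|$ copies of $\operatorname{ran}Q$. This finite-dimensional space reduces $\tilde h_s$, and $\tilde h_s$ is invertible on $V^\perp$. On $V$ we have $\tilde h_s=s\Gamma$, where $\Gamma$ is a self-adjoint involution of signature zero.

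Choose a self-adjoint involution $\Gamma'$ on $V$ that anticommutes with $\Gamma$, and extend it by zero. Then $\tilde h_s+(1-s^2)\Gamma'$ is invertible for all $s$. This remains true when $\Gamma'$ is replaced by a sufficiently close self-adjoint smoothing operator. The resulting path has the same symbols and endpoints as $\tilde h$. Hence $\mathcal I(\tilde h)=0$. ∎

### 5.2. The Todd form

**Lemma 6.** *For small $\varepsilon_j$, the form $T_j$ is cohomologous to $\mathrm{Td}(M_j)$.*

*Proof.* Apply Proposition 5 on the single factor $M_j$, with $\beta_j=0$, to an elliptic square system $B$. Here $P_0,P_1$ are constant matrices of the same rank, so $\mu(P_0)=\mu(P_1)$.

For $J=\emptyset$, eta forms are closed by Lemma 3. The flattening is constant at $s=\pm1$, so by Stokes' theorem it does not change the integral. At the end of the flattening the eta form is
$$\tfrac12(\mathrm{Ch}E_+-\mathrm{Ch}E_-)=\mathrm{Ch}E_+-k/2.$$
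Thus (4) also holds with $T_j$ in place of $\mathrm{Td}(M_j)$.

The integral of $\mathrm{Ch}(E_+)$ over $[-1,1]$ represents, up to sign, the odd Chern character of $[\sigma(B)]\in K^1(X_j)$. Finitely many such classes span $H^{\rm odd}(X_j;\mathbb C)$. The lemma follows by Poincaré duality. ∎

In particular, $T_j$ has constant term $1$, and $T_j^{-1}\wedge\mathrm{Td}(M_j)-1$ is exact. **From now on $\beta_j$ is a primitive of this form**, for instance the coexact one. This completes the definition of $\hat\eta$, and gives
$$T_j^\beta=\mathrm{Td}(M_j).$$
Formula (9) is now the second assertion of Theorem A.

### 5.3. Vanishing of the rank term for vector bundles

It remains to show that $\mu(E)=\mu(F)$ whenever there is an elliptic operator from $E$ to $F$. We identify a bundle with its projection.

*Step 1: homotopy invariance.* If $h$ is a family of multiplication operators, then $\sigma_jh$ is pulled back from $Y\times M_j$. By Lemma 3 and (V), $\eta(h)$ is closed. Hence $\mu$ is constant along homotopies of projection-valued functions. It is also additive and vanishes on $0$. So it respects any given relation in $K^0(M)$ once $\varepsilon$ is small.

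*Step 2: a special case.* Let $B:L^2(M_j,E_j)\to L^2(M_j,F_j)$ be an invertible classical operator of order zero. Let $V$ be a bundle over the product of the other factors. We claim that
$$\mu(E_j\boxtimes V)=\mu(F_j\boxtimes V).\tag{10}$$

Apply (9) to the invertible operator $B\otimes P_V$, whose path (2) is $1+(h^B-1)\otimes P_V$. For $i\ne j$, its $i$-th symbol is pulled back from $[-1,1]\times M_i$. The $i$-th integral therefore vanishes by (V).

The $j$-th symbol is $1+(b-1)\otimes P_V$, where $b=\sigma(h^B)$. Throughout the flattening of $b$, this is an invertible family of multiplication operators, so its eta form is closed. The boundary terms at $s=\pm1$ vanish by (V). By Stokes' theorem, the $j$-th integral equals
$$\int_{[-1,1]\times X_j}\mathrm{Td}(M_j)\wedge\big(\mathrm{Ch}(E_+)\,\eta(1)+\mathrm{Ch}(E_-)\,\eta(1-2P_V)\big).$$
By (4) this is $\mu(V)\operatorname{ind}B=0$, which proves (10).

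*Step 3: reduction to the special case.* Polar decomposition gives $[E]-[F]=\operatorname{ind}(A)\,[Q]$ in $K_0(\overline{\mathcal A})$. By (4) and Poincaré duality, $M_1$ carries an elliptic square system of nonzero index. So a rank-one projection is torsion in $K_0(\overline{\mathcal A}_1)$, and $[Q]$ is torsion in $K_0(\overline{\mathcal A})$. Hence $[E]-[F]$ lies in the kernel of
$$K^*(M)\otimes\mathbb Q\longrightarrow K_*(\overline{\mathcal A})\otimes\mathbb Q.$$

For separable type I algebras, the external product is an isomorphism in rational K-theory [Sc]. So this map is the tensor product of the maps
$$i_j:K^*(M_j)\otimes\mathbb Q\to K_*(\overline{\mathcal A}_j)\otimes\mathbb Q.$$
Its kernel is therefore the sum over $j$ of $\ker i_j$ tensored with the K-theory of the other factors.

The composite of $i_j$ with the symbol map is pullback to $X_j$. This pullback is injective on odd rational cohomology. Indeed, by the Gysin sequence its kernel lies in degree $\dim M_j$, and $X_j\to M_j$ has a section if that dimension is odd. Thus $\ker i_j$ is even.

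Clearing denominators and torsion, we find that a nonzero multiple of $[E]-[F]$ is an integer combination of classes $([E_j]-[F_j])\boxtimes[V]$, with $[E_j]=[F_j]$ in $K_0(\overline{\mathcal A}_j)$. After adding a trivial bundle, the projections $E_j$ and $F_j$ are equivalent through a partial isometry over $\overline{\mathcal A}_j$. Approximating it in norm gives an invertible $B$ as in Step 2. Steps 1 and 2 now yield $\mu(E)=\mu(F)$. This proves Theorem A. ∎

### 5.4. Proof of Corollary B

The first integral in (1) uses only the auxiliary data on $M_2$, and the second only those on $M_1$. Their sum is $\operatorname{ind}A$. Varying one set of data at a time shows that neither integral depends on them.

Suppose that $A$ and $A'$ are elliptic and have the same joint symbol. Then
$$A''=A+P_1\,(\mathrm{Op}\otimes\mathrm{id})(\sigma_1A'-\sigma_1A)\,P_0$$
has symbols $\sigma_1A'$ and $\sigma_2A$. Hence $\rho_1(\sigma_1A')-\rho_1(\sigma_1A)=\operatorname{ind}A''-\operatorname{ind}A$ is an integer. The same argument applies to $\rho_2$. ∎

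## 6. A finite-dimensional formula on $\mathbb R^n$

For $z=(x_0,\xi_0)\in\mathbb R^{2n}$, put $(W_zu)(x)=e^{ix\xi_0}u(x-x_0)$ and $A_z=W_z^*AW_z$. Thus $\mathrm{Op}(a)_z=\mathrm{Op}(a(\cdot+z))$.

Let $\mathcal C$ be the C\*-algebra of operators $A$ on $L^2(\mathbb R^n,\mathbb C^k)$ for which $z\mapsto A_z$ is norm continuous. Call $A$ *smooth* if this map is smooth in norm. Smooth operators are dense in $\mathcal C$, by averaging, and have bounded commutators with $x_l$ and $\partial_l$. By the Calderón–Vaillancourt theorem they include $\mathrm{Op}\,S^0_{0,0}$, the operators whose symbols are bounded with all derivatives.

On $L^2(\mathbb R^n,\mathbb C^k)\otimes\bigwedge\mathbb C^n$, consider the supersymmetric oscillator
$$\mathsf D=\sum_l(b_l\otimes e_l+b_l^*\otimes e_l^*),\qquad b_l=(x_l+\partial_l)/\sqrt2,$$
where $e_l$ is exterior multiplication by the $l$-th basis vector. The operator $\mathsf D^2$ is the Hermite degree plus the form degree. Its kernel is the Gaussian tensored with $\mathbb C^k$.

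For an integer $m\ge1$, let $\Pi_m$ project onto the finite-dimensional space $V_m=\{\mathsf D^2<m\}$. Let $B^\sharp$ act as $B$ on even forms and as $-B^*$ on odd forms. For $\kappa>0$, define the smooth matrix function
$$G_A(z)=\Pi_m\big((A_z)^\sharp+\kappa\mathsf D\big)\Pi_m\in\operatorname{End}V_m.$$
In this section $\mathbb R^{2n}$ is oriented by $dx_1\wedge d\xi_1\wedge\dots\wedge dx_n\wedge d\xi_n$. Put
$$C_n=-\frac{(n-1)!}{(2n-1)!\,(-2\pi i)^n}.$$

**Theorem C.** *Let $A\in\mathcal C$ be Fredholm. Take $m$ sufficiently large and $\kappa=m^{-1/4}$. Then $G_A(z)$ has a uniformly bounded inverse for large $|z|$, and for large $R$,*
$$\operatorname{ind}A=C_n\int_{|z|=R}\operatorname{tr}(G_A^{-1}dG_A)^{2n-1}.\tag{11}$$
*If $A$ is smooth, let $\Lambda=\|[\mathsf D,A]\|$, and let $1/g$ be the norm of the inverse of $A$ in the Calkin algebra. Then one may use any pair $(\kappa,m)$ with*
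$$\kappa^2m\ge2\|A\|^2,\qquad \kappa\Lambda+2\Lambda^2/m<g^2.\tag{12}$$

*Proof.* Suppose first that $A$ is smooth and that (12) holds. Conjugation by $W_z$ changes each $b_l$ by a scalar, so $\|[\mathsf D,A_z]\|=\Lambda$ for all $z$.

*The basic estimate.* Let $B=A_z$ and $m'\ge m$, and suppose that $\|B^\sharp u\|\ge g'\|u\|$ on $V_{m'}$. Put $\varrho=\Pi_m+\tau(\Pi_{m'}-\Pi_m)$, where $0\le\tau\le1$. We claim that, for $u\in V_{m'}$,
$$\|(\varrho B^\sharp\varrho+\kappa\mathsf D)u\|^2\ge\big(g'^2-\kappa\Lambda-2\Lambda^2/m\big)\|u\|^2.\tag{13}$$

The operator $\mathsf DB^\sharp+(B^\sharp)^*\mathsf D$ equals $[\mathsf D,B]$ on even forms and $-[\mathsf D,B^*]$ on odd forms. Its norm is therefore at most $\Lambda$. Since $\varrho$ commutes with $\mathsf D$, the cross term on the left of (13) is at least $-\kappa\Lambda\|u\|^2$.

The same bound gives $\|\mathsf DB^\sharp\varrho u\|\le\|A\|\|\mathsf D\varrho u\|+\Lambda\|u\|$. Since $1-\Pi_m\le\mathsf D^2/m$, we obtain
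$$\|\varrho B^\sharp\varrho u\|^2\ge\|\Pi_mB^\sharp\varrho u\|^2\ge g'^2\|\varrho u\|^2-\kappa^2\|\mathsf D\varrho u\|^2-\frac{2\Lambda^2}{m}\|u\|^2.$$
Finally, $\kappa^2m\ge g'^2$, so
$$\kappa^2\big(\|\mathsf Du\|^2-\|\mathsf D\varrho u\|^2\big)\ge g'^2\big(\|u\|^2-\|\varrho u\|^2\big).$$
Adding these inequalities proves (13).

*Independence of the parameters.* As $z\to\infty$, the operators $W_z$ tend weakly to zero. Both $A^*A$ and $AA^*$ are at least $g^2$ modulo compact operators. So for fixed $m'$ and $g'<g$, the hypothesis of (13) holds for large $|z|$. Taking $m'=m$ proves the invertibility statement.

Let $I(A)$ be the right side of (11). It is a homotopy invariant of the invertible matrix function on the sphere. The parameter $\tau$ joins the matrix function for $m'$ to the direct sum of the one for $m$ and a constant matrix. So increasing $m$ does not change $I(A)$. For fixed $m$, the values of $\kappa$ satisfying (12) form an interval. Hence $I(A)$ is independent of the pair $(\kappa,m)$.

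*Three properties.* First, $I$ is additive under direct sums. Second, it is unchanged by a smooth compact perturbation, since this changes $G_A(z)$ by $o(1)$ at infinity. Third, it vanishes if $A$ is invertible. Indeed, (13) then applies for every $z$ with $g'=\|A^{-1}\|^{-1}$, so $G_A$ is invertible on all of $\mathbb R^{2n}$ for suitable $(\kappa,m)$.

*Normalization.* Let $B$ be a classical elliptic Shubin operator of order zero, with principal symbol $\sigma:S^{2n-1}\to GL_k(\mathbb C)$. The Fedosov–Hörmander theorem [Hö, §19.3] states that
$$\operatorname{ind}B=C_n\int_{S^{2n-1}}\operatorname{tr}(\sigma^{-1}d\sigma)^{2n-1},$$
and every integer occurs as such an index.

As $R\to\infty$, $G_B(R\omega)$ converges uniformly to $\sigma(\omega)^\sharp+\kappa\mathsf D$. On $\ker\mathsf D$ this is $\sigma(\omega)$. On the orthogonal complement, $\tau\sigma^\sharp+\kappa\mathsf D$ is an invertible homotopy to a constant, because
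$$\|(\tau\sigma^\sharp+\kappa\mathsf D)u\|^2=\tau^2\|\sigma^\sharp u\|^2+\kappa^2\|\mathsf Du\|^2.$$
Thus $I(B)=\operatorname{ind}B$.

Now choose $B$ with $\operatorname{ind}B=-\operatorname{ind}A$. Some perturbation of $A\oplus B$ by a finite-rank operator with Schwartz kernel is invertible. Therefore $I(A)+I(B)=0$, which proves (11) for smooth $A$.

For general $A\in\mathcal C$, choose a smooth $A'$ with $\|A-A'\|<g/4$. It has the same index as $A$. For large $m$ and $\kappa=m^{-1/4}$, (13) bounds $G_{A'}$ below by $g/2$ near infinity. Since $\|G_A-G_{A'}\|<g/4$, the result follows. ∎

We give three applications.

**Multisingular Shubin operators.** Let $n=n_1+\dots+n_r$, and let $A$ be an elliptic matrix over $\hat\bigotimes_\pi\Gamma^0_{\rm cl}(\mathbb R^{n_j})$. For $r=2$ this is the class of [BS, §2]. The space $\Gamma^0_{\rm cl}(\mathbb R^{n_j})$ consists of the smooth functions on the radial compactification $\overline B_j$ of $\mathbb R^{2n_j}$.

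The Hermite coefficients of $A_z$ are convolutions of the symbol with products of Schwartz functions. On each factor, such a convolution acts continuously on $\Gamma^0_{\rm cl}$ and multiplies the principal symbol by the integral of the Schwartz function. So $G_A$ extends smoothly to $\prod\overline B_j$. Its restriction $G_j$ to the $j$-th face is obtained by replacing $A_z$ with $(\sigma_jA(\omega_j))_{z'}$, where $z'$ denotes the other variables. Stokes' theorem turns (11) into
$$\operatorname{ind}A=C_n\sum_{j=1}^r\int_{S^{2n_j-1}\times\mathbb R^{2(n-n_j)}}\operatorname{tr}(G_j^{-1}dG_j)^{2n-1}.\tag{14}$$
This involves only finite matrices built pointwise from the principal symbols.

For Fredholm $A$ in the norm closure of this class, $G_A$ extends continuously to $\prod\overline B_j$. The index is then the winding number of its restriction to $\partial\prod\overline B_j\cong S^{2n-1}$.

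**Toeplitz operators on orthants.** The Hermite basis identifies $\ell^2(\mathbb N^r)$ with $L^2(\mathbb R^r)$. The $l$-th shift becomes $b_l^*(b_lb_l^*)^{-1/2}$, a classical Shubin operator of order zero in the variable $x_l$. The preceding paragraph therefore applies to every Fredholm Toeplitz operator on $\mathbb N^r$ with a continuous matrix symbol. This gives a formula of Hayashi's type in every dimension, without factorization.

**Band-dominated operators.** Take $\varphi\in C_c^\infty((0,1)^n)$ of $L^2$-norm one. Define an isometry $U:\ell^2(\mathbb Z^n)\to L^2(\mathbb R^n)$ by $U\delta_x=\varphi(\cdot-x)$. If $A$ is a bounded diagonal operator or a shift, then $UAU^*\in\mathcal C$. Hence, for every band-dominated $A$, the operator $\tilde A=UAU^*+1-UU^*$ lies in $\mathcal C$. If $A$ is Fredholm, then (11), applied to $\tilde A$, computes its index.

The weak limits of $\tilde A_z$ at infinity are the identity and the translates of the operators $\tilde B$, where $B$ is a limit operator of $A$. The limit operators, indexed by the sequences that define them, thus determine $G_{\tilde A}$ up to $o(1)$. So (11) is an index formula in terms of limit operators on $\mathbb Z^n$, for every $n$.
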